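# Hamiltonization and Attracting Orbits of an Ellipsoid in Shear Flow

Claude

*Autonomous unpublished manuscript*

In this paper we ask whether Jeffery's equations, which govern the rotation of an ellipsoid in a viscous simple shear flow, are conservative. We write them as a Chaplygin system and show that a reducing multiplier exists exactly for spheroids. We then fix two unequal semi-axes and take the third sufficiently small or sufficiently large. For every such ellipsoid, no time reparameterization makes the equations Hamiltonian. For an open and dense set of these values of the third semi-axis there is an attracting periodic motion, and for a residual set there are infinitely many.

## Introduction

In 1922 Jeffery [11] derived the equations of motion of an inertialess ellipsoid in a viscous shear flow and solved them for a spheroid. The axis of a spheroid follows one of a continuum of closed curves, so the particle never forgets its initial orientation. Much later work has looked for an effect that removes this indeterminacy, such as Brownian rotation [14], weak inertia [6], or an extreme non-ellipsoidal shape [3]. One may also ask whether three unequal axes are already enough.

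Hinch and Leal [10] studied this possibility and found doubly periodic motions rather than a drift to a preferred orbit. Subsequent research has produced numerical evidence of chaotic rotation [17], experiments with asymmetric microrods [7], and an interpretation through KAM theory [16]. The computed Poincaré sections closely resemble those of a Hamiltonian system, although the standard volume is not preserved, and the resemblance has been attributed to reversibility [1].

To our knowledge two questions have remained undecided. Do the equations preserve some other volume, and hence become Hamiltonian after a change of time? If not, can they have attractors? Generic reversible maps in certain open sets have infinitely many sinks [9, 12], but this does not decide the matter for Jeffery's equations, which contain only two parameters.

In this paper we answer both questions for flat and for slender ellipsoids with any noncircular cross-section. In Section 1 we give the forms of the equations that we need. In Section 2.1 we determine, among all ellipsoids, those with a Chaplygin multiplier. In Sections 2.2 and 2.3 we compute the return map of a flat ellipsoid and rule out arbitrary reparameterizations. In Section 3 we construct the attracting orbits. We encode orbits as in the anti-integrable limit of Aubry and Abramovici [2], and obtain sinks from persistent tangencies, following Newhouse's idea [15] and Duarte's construction of elliptic islands for the standard map [5]. Section 4 contains examples, and the longer calculations are in the Appendix.

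## 1 Jeffery's Equations

Consider an ellipsoid with semi-axes $a_1,a_2,a_3$, and put $s_i=a_i^2$ and $S=\operatorname{diag}(s_1,s_2,s_3)$. The undisturbed fluid velocity at a point $y$ is $(w,y)u$, where $u,w$ are orthonormal. In the frame of the principal axes, Jeffery's equations read

$$\dot u=\Omega u,\qquad \dot w=\Omega w,\qquad \Omega_{ij}=\frac{s_iw_iu_j-s_jw_ju_i}{s_i+s_j}. \tag{1}$$

They define a vector field $X$ on the space of orthonormal pairs, which we identify with $SO(3)$. We shall use three symmetries:

- $(u,w)\mapsto(Du,Dw)$ preserves (1) for every diagonal matrix $D$ of signs.
- $(u,w)\mapsto(-u,w)$ reverses time.
- $(u,w)\mapsto(-w,u)$ carries (1) to the equations for the semi-axes $1/a_i$.

By the last one, results for flat ellipsoids also hold for slender ones.

We call (1) *Hamiltonizable* if there is a nowhere vanishing closed two-form $\varpi$ with $i_X\varpi=0$. This holds whenever a time reparameterization turns (1) into a Hamiltonian flow on a regular energy level. Since $X$ has no zeros (see below), $\varpi$ is then a multiple of $i_X\mathrm{vol}$, and the factor is a nonvanishing invariant density.

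### 1.1 The Chaplygin Form

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $s_i$. Put $\mathbb I=\sigma_1-S$ and $\Delta=\det\mathbb I=\sigma_1\sigma_2-\sigma_3$. Since $1/(s_i+s_j)=\mathbb I_i\mathbb I_j/\Delta$ for $i\ne j$, we have

$$\Delta\dot w=(\mathbb Iu,w)\,\mathbb ISw-(\mathbb ISw,w)\,\mathbb Iu. \tag{2}$$

Now allow $u\perp w$ to have any length. If $\dot w=0$, then $u$ is parallel to $Sw$, and so $u=0$. Thus $u\mapsto\dot w$ is a linear isomorphism of $T_wS^2$, and $|u|^2$ defines a Riemannian metric on $S^2$.

Equations (1) conserve its kinetic energy and differ from its geodesic equations by a force quadratic in the velocity. They therefore have the form of the reduced equations of a Chaplygin system in two degrees of freedom. For such a system, a *reducing multiplier* is a positive function $f$ of the configuration such that the equations become canonical when $dt$ and the momenta are multiplied by $f$. A multiplier exists if and only if there is an invariant measure whose density depends on the configuration alone ([4] and [8, Section 2.2]).

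### 1.2 Flat Ellipsoids

Suppose $a_1<a_2$, and normalize

$$s_1=1-\delta,\qquad s_2=1+\delta,\qquad s_3=(1-\delta^2)\epsilon^2,\qquad \Lambda=-\log\epsilon.$$

Here $0<\delta<1$ is fixed and $\Lambda$ will be large. Let $n=u\times w$ and $\psi=2\arg(u_1+iu_2)$. Where $|u_3|<1$, the unit vector $(u_3,w_3,n_3)$ and the angle $\psi$ describe the state modulo the half-turn about the third axis.

For $j=1,2$ we have $\Omega_{3j}=-u_3w_j+\epsilon^2v_j$, where $v_j=(1-\delta^2)(w_3u_j+u_3w_j)/(s_j+s_3)$. Setting $v_3=0$ gives

$$\begin{aligned}\dot u_3&=u_3^2w_3+\epsilon^2(v,u),\\ \dot w_3&=-u_3(1-w_3^2)+\epsilon^2(v,w),\\ \dot n_3&=u_3w_3n_3+\epsilon^2(v,n).\end{aligned} \tag{3}$$

The identity $(u_1-iu_2)(w_1+iw_2)=-u_3w_3+in_3$ gives

$$\dot\psi=n_3\frac{1+u_3^2}{1-u_3^2}+\delta(n_3\cos\psi-u_3w_3\sin\psi)+O(\epsilon^2u_3). \tag{4}$$

The map $\mathcal R:(u_3,w_3,n_3,\psi)\mapsto(-u_3,w_3,n_3,-\psi)$ reverses time.

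We use the section $\Sigma=\{w_3=0,\ u_3<0,\ n_3>0\}$, with coordinates $\psi$ and $h=n_3/|u_3|$. The *return map* $F$ follows an orbit through $w_3>0$ until $w_3=0$ again, and then applies $D=\operatorname{diag}(1,1,-1)$. A periodic orbit of $F$ lifts to a periodic orbit of (1), whose multipliers are a fixed positive power of the original ones.

In $w_3>0$ put $r=-u_3/w_3$ and $\nu=n_3/w_3$, and let $A=1+\delta\cos\psi$ and $B=\delta\sin\psi$. Then

$$\dot r=-r^2-\epsilon^2\tilde A,\qquad \dot\nu=-r\nu+\epsilon^2\tilde B,\qquad \dot\psi=\nu A+rB+O_3. \tag{5}$$

All terms are analytic. The functions $\tilde A,\tilde B$ equal $A,B$ at $r=\nu=\epsilon=0$, and $O_3$ vanishes there to third order. Substituting $r=\epsilon p$ and $\nu=\epsilon q$, using the time $\epsilon t$, and letting $\epsilon\to0$, we obtain the *aligned system*

$$p'=-p^2-A,\qquad q'=-pq+B,\qquad \psi'=qA+pB. \tag{6}$$

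Along every solution of (6), $p$ decreases from $+\infty$ to $-\infty$ in time at most $\pi/\sqrt{1-\delta}$. Writing $p=Y'/Y$ and $q=Q/Y$ gives $Y''=-AY$ and $Q'=BY$. Hence $q/|p|$ has an initial limit $h^-$ and a final limit $h^+$, both continuous in the solution. If $Y'=1$ initially, then $Y'$ and $Q-h^-$ are uniformly bounded. It follows that $h^+\to\infty$ uniformly as $h^-\to\infty$.

To connect (6) with $\Sigma$, take $r>0$ and set $h=\nu/r$, $\rho=\epsilon/r$ and $s=-\log r$. Then

$$\frac{dh}{ds}=\frac{\rho^2(h\tilde A+\tilde B)}{1+\rho^2\tilde A},\qquad \frac{d\psi}{ds}=\frac{hA+B+O(r^2)}{1+\rho^2\tilde A}. \tag{7}$$

The right-hand sides are smooth in $(\psi,h,r,\rho)$. At $\rho=0$ they describe the disk $\epsilon=0$. At $r=0$ they describe (6), with $\rho=1/p$ and time $\log\rho$.

The function $hA+B$ is positive when $h>h_c:=\delta/\sqrt{1-\delta^2}$. In that range the equation $d\psi/ds=hA+B$ has frequency and angle variable

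$$\omega=\sqrt{(1-\delta^2)h^2-\delta^2},\qquad \Theta=\omega\int_0^\psi\frac{d\psi}{hA+B}. \tag{8}$$

## 2 Hamiltonization

### 2.1 Reducing Multipliers

We begin with Chaplygin's reparameterizations, for which no restriction on the shape is needed.

**Theorem 1.** *The Chaplygin system of Section 1.1 has a reducing multiplier if and only if two of the semi-axes are equal.*

*Proof.* Put $\ell_1=(Sw,w)$, $\ell_2=(S^2w,w)$ and $k=\sigma_1\ell_1-\ell_2>0$. We show in Section 6.1 that the divergence of $X$ with respect to Haar measure is $\theta(\dot w)$, where

$$\theta=d\log k+\frac1\Delta\left(\frac{\sigma_2}{\ell_1}+\frac{\sigma_3(\sigma_1-\ell_1)}{k\ell_1}\right)d\ell_2. \tag{9}$$

An invariant density depending only on $w$ therefore exists exactly when $\theta$ is exact, that is, closed.

Since $0<\ell_1<\sigma_1$, the expression in parentheses has negative derivative in $\ell_1$ at fixed $\ell_2$. Thus $d\theta$ is a nowhere vanishing function times

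$$d\ell_1\wedge d\ell_2=4w_1w_2w_3\prod_{i<j}(s_j-s_i)\,d\mathrm{Area}.$$

This vanishes identically exactly when two of the $s_i$ agree. ∎

Theorem 1 does not exclude a density that also depends on $u$. For that we need a periodic orbit along which volume changes.

### 2.2 The Return Map

Let $Z=(\mathbb R/2\pi\mathbb Z)\times(0,\infty)$, with points $x=(\vartheta,\omega)$, and let $\iota(\vartheta,\omega)=(-\vartheta,\omega)$. The next result, proved in Sections 6.2 and 6.3, splits $F$ into the passage through alignment and the flip that follows it.

**Proposition 2.** *(a) The orbits of (6) with $h^->h_c$ are parameterized diffeomorphically by their incoming data*

$$x=\lim_{p\to+\infty}(\Theta+\omega\log p,\ \omega)\in Z.$$

*On the open set $\mathcal D\subset Z$ where also $h^+>h_c$, define $G=(\hat\vartheta,\hat\omega)$ by letting $\iota G(x)$ be the incoming data of the orbit reversed by $\mathcal R$. Then $\iota G$ is a smooth involution of $\mathcal D$.*

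*(b) In suitable coordinates on $\Sigma$, on any compact subset of $\mathcal D$ and for large $\Lambda$, we have $F=L\circ G_\Lambda$. The maps $\iota L$ and $\iota G_\Lambda$ are involutions. The difference $G_\Lambda-G$ and each of its derivatives in $x$ and $\Lambda$ are $O(e^{-\Lambda/4})$.*

*(c) The map $L$ preserves $\omega$. Moreover, $L(a,\omega)=(b,\omega)$ if and only if, for $j=1$ or $j=-1$,*

$$\Lambda\omega\equiv\beta_j(a,b,\omega):=\frac{b-a}2-c+j\arccos\left(\kappa\cos\frac{a+b}2\right)\pmod{2\pi}. \tag{10}$$

*Here $c$ and $\kappa$ are smooth functions of $\omega$, independent of $\Lambda$, and*

$$\kappa^2=\frac{\sin^2(\pi\delta/2)}{\sin^2(\pi\delta/2)+\sinh^2(\pi\omega/2)}\in(0,1). \tag{11}$$

Differentiating (10), we find

$$\partial_b\beta_j=\frac{1+jz}2,\qquad \det DL=\frac{1-jz}{1+jz},\qquad z=\frac{\kappa\sin\frac{a+b}2}{\sqrt{1-\kappa^2\cos^2\frac{a+b}2}}. \tag{12}$$

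Note that $|z|\le|\kappa|$, and that $z=0$ only when $a+b\equiv0\pmod{2\pi}$. Two given angles can thus be joined by a flip in two ways, with reciprocal Jacobians.

We call $x=(\vartheta,\omega)\in\mathcal D$ a *transition* from the level $\omega$ to the level $\omega'=\hat\omega(x)$, and write $\omega\to\omega'$ if one exists. A transition is *regular* if $d:=\partial_\vartheta\hat\omega(x)\ne0$. Its reverse $\iota G(x)$ goes from $\omega'$ to $\omega$. The reverse of a regular transition is regular, since $d=0$ means that $DG$ preserves the horizontal direction.

We have no formula for $G$, but the following properties suffice.

**Proposition 3.** *(a) If $\omega\to\omega'$, then $\omega\to\omega''$ for every $\omega''$ in the closed interval between $\omega$ and $\omega'$.*

*(b) There is a level $\lambda_1$ with $\lambda_1\to\omega$ for all $0<\omega\le\lambda_1$, and with the following property. For each $M>0$ there are a level $\omega_*$ with $|\omega_*-\lambda_1|<1/M$ and a closed arc $\mathcal A\times\{\omega_*\}\subset\mathcal D$ on which*

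$$\hat\omega<1/M,\qquad |\partial_\omega\hat\omega|>M.$$

*On this arc $\hat\vartheta$ varies by less than $2\pi$, and the minimum of $\hat\omega$ is attained at neither endpoint.*

*Proof.* Write $h^+=H(\vartheta,h)$ for the orbit with incoming angle $\vartheta$ and $h^-=h>h_c$. The function $H$ is continuous.

(a) The orbits with a given $h$ meet $\{p=0\}$ in a closed curve along which $\psi$ has degree one. One of them therefore passes through a point with $p=\psi=0$, which is fixed by $\mathcal R$. For this orbit $H=h$. The claim follows from the intermediate value theorem.

(b) We first show that $h^-$ is a $C^1$ submersion near any orbit with $h^-=h_c$. For a suitable $\psi_c$,

$$h_cA+B=h_c\big(1-\cos(\psi-\psi_c)\big).$$

This vector field is constant in the variable $\cot\frac12(\psi-\psi_c)$. Rescaling that variable gives a new angle $\tilde\psi$ in which the field has derivative at most $1/4$ in absolute value. For $h$ near $h_c$ and $\rho\le\rho_0$ small, the variational equations of (7) at $r=0$ then satisfy

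$$|\xi_\psi'|\le\tfrac12|\xi_\psi|+C|\xi_h|,\qquad |\xi_h'|\le C\rho^2(|\xi_\psi|+|\xi_h|),$$

where $\xi_\psi,\xi_h$ are the variations of $\tilde\psi,h$.

As $\rho$ decreases from $\rho_0$, the norm $|\xi_\psi|+2C|\xi_h|$ grows by a factor of at most $\rho_0/\rho$. Hence $\xi_h$ converges uniformly, and its total change is $O(\rho_0^2)$ times the initial norm. This proves the assertion. By reversal, $H$ is $C^1$ with $dH\neq0$ near $\{H=h_c\}$.

Now (6) has the explicit orbit $\psi=\psi_c$, $q=h_cp$, for which $h^-=h_c$ and $h^+=-h_c$. Some nearby orbit therefore has $h^->h_c$ and $h^+<0$. So the continuous function $m(h)=\min_\vartheta H(\vartheta,h)$ takes a negative value, and it tends to infinity with $h$. Let $\bar h>h_c$ be the largest solution of $m(h)=h_c$, and set $\lambda_1=\omega(\bar h)$. Since $H(\cdot,\bar h)$ takes the values $h_c$ and $\bar h$, the first claim follows.

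At the minimizers of $H(\cdot,\bar h)$ we have $\partial_\vartheta H=0$, and hence $\partial_hH\ne0$. By compactness, $|\partial_hH|$ stays bounded away from zero at the minimizers of $H(\cdot,h)$ as $h\downarrow\bar h$. At these points $H>h_c$ and $H\to h_c$. Thus $\hat\omega\to0$ and, by (8),

$$|\partial_\omega\hat\omega|=\frac{\omega'(H)}{\omega'(h)}\,|\partial_hH|\to\infty.$$

Take $\omega_*=\omega(h)$ with $h>\bar h$ close to $\bar h$, and a component of the set of minimizers. This component is a point or a proper arc, and $G$ embeds it in a horizontal circle, so $\hat\vartheta$ varies on it by less than $2\pi$. A slight enlargement whose endpoints are not minimizers is the required arc. ∎

### 2.3 Arbitrary Time Reparameterizations

By Sard's theorem, choose a regular value $\lambda_2\in(0,\lambda_1)$ of $\hat\omega(\cdot,\lambda_1)$. Then choose $\lambda_3\in(\lambda_2,\lambda_1)$ regular for both $\hat\omega(\cdot,\lambda_1)$ and $\hat\omega(\cdot,\lambda_2)$. Proposition 3 and reversal give a *cycle* of regular transitions

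$$\lambda_1\to\lambda_2\to\lambda_3\to\lambda_1.$$

Extend the indices periodically and put $I_k=[\lambda_k-\eta,\lambda_k+\eta]$. For small $\eta$ and large $\Lambda$, the implicit function theorem gives real functions $\vartheta_k,\hat\vartheta_k$ on $I_k\times I_{k+1}$ with

$$G_\Lambda(\vartheta_k,\omega_k)=(\hat\vartheta_k,\omega_{k+1}),\qquad \partial\vartheta_k/\partial\omega_{k+1}=1/d_k.$$

By (10), the points $x_k=(\vartheta_k,\omega_k)$ form an orbit of $F$ exactly when

$$\Lambda\omega_k=2\pi m_k+\beta_{j_k}\big(\hat\vartheta_{k-1}(\omega_{k-1},\omega_k),\ \vartheta_k(\omega_k,\omega_{k+1}),\ \omega_k\big) \tag{13}$$

for some integers $m_k$ and signs $j_k$. To the $k$-th equation we attach the numbers

$$P_k=\frac{1+j_kz_k}{2|d_k|},\qquad J_k=\frac{1-j_kz_k}{1+j_kz_k}\,|\det DG_\Lambda(x_k)|. \tag{14}$$

The first is the absolute value of the derivative of the right-hand side of (13) in $\omega_{k+1}$. The second is the absolute Jacobian of the $k$-th flip followed by the $k$-th transition.

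Along the cycle $z_k\ne0$. Otherwise the $k$-th transition would be the reverse of the preceding one, forcing $\lambda_{k+1}=\lambda_{k-1}$. Call $j_k$ *contracting* if $j_kz_k>0$, and *expanding* otherwise. We fix $\eta<\min(1,\lambda_2/4)$ so small that the three intervals are disjoint and

$$\inf P_k^{\rm con}>\sup P_k^{\rm exp},\qquad \sup J_k^{\rm con}<\inf J_k^{\rm exp}. \tag{15}$$

The extrema are taken over $I_{k-1}\times I_k\times I_{k+1}$, and the inequalities hold with a fixed margin for large $\Lambda$. We now have the first main result.

**Theorem 4.** *Let $a_1\ne a_2$. For every sufficiently small and every sufficiently large $a_3$, equations (1) have no invariant measure whose density is bounded above and bounded away from zero. In particular, they are not Hamiltonizable.*

*Proof.* It suffices to treat small $a_3$. Choose $m_k$ with $|2\pi m_k/\Lambda-\lambda_k|\le\pi/\Lambda$ for $k=1,2,3$. After division by $\Lambda$, the cyclic system (13) is the fixed point equation of a contraction of $I_1\times I_2\times I_3$. Every choice of signs thus gives an orbit of period three.

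By (15), the orbits with all signs contracting and with all signs expanding have different products $J_1J_2J_3$. One of these products is not $1$.

A density as in the statement would bound the Jacobian of the flow above and away from zero, uniformly in time. The bounds would hold almost everywhere, and hence everywhere by continuity. They fail on the periodic orbit just found. ∎

## 3 Attracting Periodic Motions

To produce sinks we let an orbit pass once through the arc of Proposition 3(b), where $G$ folds a horizontal circle. For the rest of its period the orbit follows the cycle or its reverse.

The order in which the constants are chosen matters. First fix $K>\max(10\pi,7/\eta)$ such that, for the transitions of the cycle, $P_k$ lies in a compact subset of $(1/K,K)$ whatever the sign and the preceding angle. This is possible because $|z|\le|\kappa|<1$. Next apply Proposition 3(b) with

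$$M=4K^6/\eta,$$

and let $\omega_e$ be the minimum of $\hat\omega$ on the resulting arc. Finally take $\Lambda$ large. Below, $C$ and the implied constants may depend on $M$, but not on $\Lambda$ or on the length of an orbit.

Since $\omega_e\to\omega_e$ and $\omega_e\to\omega_*$, the function $\hat\omega(\cdot,\omega_e)$ crosses $[\lambda_2-\eta/2,\lambda_2+\eta/2]$. The mean value theorem gives a transition from $\omega_e$ into this interval with $|d|>\eta/7$. We define two *chains* of transitions, labeled $+$ and $-$.

- The *forward chain* begins with this transition, on small intervals $I_1^+$ and $I_2^+\subset I_2$ centered at its two levels. It then follows the cycle.
- The *backward chain* follows the cycle from the start, with $I_1$ replaced by a small interval $I_1^-\subset I_1$ centered at $\omega_*$.

In all other cases $I_k^\pm=I_k$. We take $I_1^-$ so small that $|\partial_\omega\hat\omega|>M$ on $\mathcal A\times I_1^-$. Then $P_k^+<K$ and $P_k^->1/K$ for all $k$. All angles, including $c$, can be represented in $[-4\pi,4\pi]$, so that $|\beta_j|\le9\pi$.

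A *word* is a list $(m_k,j_k)_{k\le N}$ with each $2\pi m_k/\Lambda$ in the middle half of the corresponding interval. Given a word for either chain, prescribe

$$\hat\vartheta_0=a\in[-4\pi,4\pi],\qquad \omega_{N+1}=\zeta\in I_{N+1}^\pm.$$

Equations (13) for $1\le k\le N$ then define a contraction with constant $O(1/\Lambda)$, in both the maximum norm and the sum norm. Write its solution as

$$\omega_k=\phi_k(a,\omega_{k+1}),\qquad \omega_1=\Phi_N(a,\zeta),$$

where $\phi_k$ depends only on the first $k$ letters. We set $\Phi_0(a,\zeta)=\zeta$. Note that $\partial_a\Phi_N=O(1/\Lambda)$.

Let $f_k(\omega_{k-1},\omega_k,\omega_{k+1})$ be the last term of (13), with $a$ in place of $\omega_0$. Differentiating in $\omega_{k+1}$, with $\phi_0'=0$, gives

$$\phi_k'=\frac{\partial_3f_k}{\Lambda-\partial_2f_k-\phi_{k-1}'\partial_1f_k},\qquad \Lambda|\phi_k'|=P_k+O(1/\Lambda). \tag{16}$$

Let $\underline D_N$ and $\overline D_N$ be the infimum and supremum over $(a,\zeta)$ of $|\partial_\zeta\Phi_N|=\prod_k|\phi_k'|$. Then

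$$\overline D_N\le C\underline D_N. \tag{17}$$

Indeed, changing $(a,\zeta)$ changes $(\omega_1,\dots,\omega_N)$ by $O(1/\Lambda)$ in the sum norm. By (16), the change in $\log|\phi_k'|$ is at most a constant times the change in the arguments of $f_k$, plus half the change in $\log|\phi_{k-1}'|$ when $k>1$. Summing over $k$ proves (17).

We now attach the two chains to the fold. Given a word for each, put

$$x=\big(\vartheta,\Phi^-(-\vartheta,\zeta^-)\big),\qquad g=\hat\omega_\Lambda(x)-\Phi^+\big(\hat\vartheta_\Lambda(x),\zeta^+\big),\qquad \mu=\min_{\vartheta\in\mathcal A}g,$$

where $G_\Lambda=(\hat\vartheta_\Lambda,\hat\omega_\Lambda)$. The past of $x$ is the reverse of the backward chain, and its future follows the forward chain when $g=0$. For large $\Lambda$,

$$|\partial g/\partial\zeta^+|=|\partial_\zeta\Phi^+|,\qquad M|\partial_\zeta\Phi^-|\le|\partial g/\partial\zeta^-|\le C|\partial_\zeta\Phi^-|. \tag{18}$$

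These derivatives have constant signs. Hence $\mu$ is monotone in each of $\zeta^\pm$, with the corresponding bounds on its difference quotients.

The next result says that a tangency occurs for every large $\Lambda$.

**Proposition 5.** *For every sufficiently large $\Lambda$ there are two infinite words whose initial segments of length $N$ satisfy $\sup_{\zeta^\pm}|\mu|\to0$ as $N\to\infty$. For these words each $2\pi m_k/\Lambda$ lies in the middle third of its interval, and $\omega_1^-=\omega_*+o(1)$, $\omega_1^+=\omega_e+o(1)$ as $\Lambda\to\infty$.*

*Proof.* We add letters alternately, using each chain to correct the rounding error of the other. Let $\mu_N$ be the value of $\mu$ when both words have length $N$ and $\zeta^\pm$ are at the centers of their intervals. Put

$$\varrho_N=\underline D_N^-/\overline D_N^+,\qquad \bar\varrho_N=\overline D_N^-/\underline D_N^+.$$

By (17), $\varrho_N\le\bar\varrho_N\le C\varrho_N$.

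We first give the rule for the signs. The first two signs of each word are arbitrary, so that $\varrho_N\ge K^{-4}$ for $N\le2$. After that, both chains use the same transitions of the cycle, and (15) applies.

If $\varrho_N\le\Lambda^{1/2}$, take $j_{N+1}^-$ contracting and $j_{N+1}^+$ expanding. By (15) and (16), $\varrho_{N+1}\ge\varrho_N$. Otherwise make the opposite choice, which gives $\bar\varrho_{N+1}\le\bar\varrho_N$. In either case the ratios change by a bounded factor. By induction, whatever the integers $m_k$,

$$\varrho_N\ge K^{-4},\qquad \bar\varrho_N\le C\Lambda^{1/2}. \tag{19}$$

We choose the integers so that

$$|\mu_N|\le K\,\overline D_{N-1}^+/\Lambda\qquad(N\ge1). \tag{20}$$

The passage from $N$ to $N+1$ has four steps.

1. Move $\zeta^-$ from the center until $\mu=0$. For $N=0$ the displacement is $o(1)$, since $\mu_0=o(1)$. For $N\ge1$ we use $\underline D_N^-\ge\underline D_{N-1}^-/(K\Lambda)$ and (18)–(20) to bound it by
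$$\frac{|\mu_N|}{M\underline D_N^-}\le\frac{K^2}{M\varrho_{N-1}}\le\frac\eta4.$$

2. Choose $m_{N+1}^-$ with $2\pi m_{N+1}^-/\Lambda$ nearest to this value, and put the new end parameter at its center. By (13), $\omega_{N+1}^-$ is within $K/\Lambda$ of the value from Step 1, for every $\vartheta$. Hence $|\mu|\le C\overline D_N^-/\Lambda$.

3. Move $\zeta^+$ until $\mu=0$. The displacement is at most $C\bar\varrho_N/\Lambda=O(\Lambda^{-1/2})$.

4. Choose $m_{N+1}^+$ by rounding as in Step 2. This gives (20) for $N+1$.

The bounds on the displacements give the last assertions of the Proposition. Since $\overline D_N^\pm\le(C/\Lambda)^N$, the first follows from (18) and (20). ∎

We can now prove the second main result.

**Theorem 6.** *Let $a_1\ne a_2$. There is $a_0\in(0,1)$ with the following property. For each $k\ge1$, the values of $a_3$ for which (1) has at least $k$ exponentially attracting periodic orbits form an open and dense subset of $(0,a_0)\cup(1/a_0,\infty)$. For a residual set of $a_3$ in this range, (1) has infinitely many attracting and infinitely many repelling periodic orbits.*

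*Proof.* Again it suffices to treat small $a_3$. Fix any sufficiently large $\Lambda_0$ and any $0<\gamma<1$. We shall find a sink of arbitrarily long period for some $\Lambda$ with $|\Lambda-\Lambda_0|<\gamma$.

*Closing the orbit.* Take the words of Proposition 5 for $\Lambda_0$. Cut them at a length $N\ge2$ for which $\sup|\mu|<\gamma/(2\Lambda_0)$. Extend both to a length $N'$, keeping $2\pi m_k/\Lambda_0$ nearest to the centers. In the extension use contracting signs in the forward word and expanding signs in the backward word. We keep these integers and signs fixed as $\Lambda$ varies.

Set $\zeta^+=\zeta^-=\zeta$ and add the equation

$$\Lambda\zeta=2\pi m+\beta_1\big(\hat\vartheta_{N'}^+,-\hat\vartheta_{N'}^-,\zeta\big),$$

with $2\pi m/\Lambda_0$ nearest to $\lambda_{N'+1}$. It joins the forward chain to the reverse of the backward chain.

For $\vartheta\in\mathcal A$ and $|\Lambda-\Lambda_0|\le1$, the resulting $T=2N'+1$ equations again define a contraction. All levels, and hence $g$, become smooth functions of $(\vartheta,\Lambda)$. A zero of $g$ gives a fixed point $x$ of $F^T$. Its least period is $T$, because the level near $\omega_e$ occurs only once.

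Reversal inverts Jacobians, so

$$|\det DF^T(x)|\le C\prod_{k=1}^{N'}J_k^+/J_k^-.$$

By (15), the factors with $k>N$ are bounded by a constant less than one. For all large $N'$ we therefore have $|\det DF^T|\le1/2$ at every zero of $g$.

*Varying the thickness.* Differentiating the $T$ equations shows that each level satisfies $\partial_\Lambda\omega=-\omega/\Lambda+O(\Lambda^{-2})$. Thus

$$\partial_\Lambda g=-\Lambda^{-1}\big(\omega_1^-\,\partial_\omega\hat\omega-\omega_1^+\big)+O(\Lambda^{-2}).$$

Our constants give $|\omega_1^-\partial_\omega\hat\omega|\ge12$ and $\omega_1^+<1$. So $\partial_\Lambda g$ has constant sign and absolute value at least $1/\Lambda_0$.

It follows that $\min_{\mathcal A}g$ is positive at one of the values $\Lambda_0\pm\gamma$ and negative at the other, which we call $\Lambda_1$. At the endpoints of $\mathcal A$ the function $g$ stays positive, because $\hat\omega(\cdot,\omega_*)>\omega_e$ there.

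Take a component $(\vartheta',\vartheta'')$ of $\{g(\cdot,\Lambda_1)<0\}$. Over it, the equation $g=0$ defines a smooth function $\Lambda(\vartheta)\in(\Lambda_0-\gamma,\Lambda_0+\gamma)$ tending to $\Lambda_1$ at both ends. Its derivative takes both signs.

*Finding the sink.* Along this curve, a vector in the kernel of the $2\times3$ matrix

$$\big(DF^T-1,\ \partial_\Lambda F^T\big)$$

gives a solution of the linearized $T$ equations and of $dg=0$. Such a solution is determined by its $\vartheta$-component. Hence the matrix has rank two, and its kernel is the tangent line of the curve $(x(\vartheta),\Lambda(\vartheta))$.

The signed $2\times2$ minors span the same line. So $\det(1-DF^T)$ is $\Lambda'(\vartheta)$ times a continuous nonvanishing function. It takes both signs, and therefore takes a value in $(0,1)$.

At such a point let $J$ and $\tau$ be the determinant and trace of $DF^T$. Then

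$$|J|\le\tfrac12,\qquad 1-\tau+J>0,\qquad 1+\tau+J=2+2J-(1-\tau+J)>0.$$

Both eigenvalues thus lie strictly inside the unit circle.

*Conclusion.* The set of parameters with at least $k$ exponentially attracting periodic orbits is open. Near any of its points those $k$ orbits persist with bounded periods, and the construction supplies a further orbit of longer period. Induction from $k=0$ gives density for every $k$. Baire's theorem gives the residual set, and time reversal gives the repelling orbits. ∎

## 4 Examples

### 4.1 The Spheroid

Take $S=\operatorname{diag}(1,1,s_3)$. Then $k=s_3+\ell_1$ and $d\ell_2=(1+s_3)\,d\ell_1$, and (9) reduces to $\theta=\tfrac32\,d\log\ell_1$. Thus $(Sw,w)^{-3/2}$ is an invariant density. By Theorem 1, the complete motion of a spheroid, including its spin, is a reparameterized geodesic flow on $S^2$. Consistently with this, (11) gives $\kappa=0$ when $\delta=0$.

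### 4.2 A Nearly Axisymmetric Fiber

Take semi-axes $1,\ 1.001,\ a_3$. For all sufficiently large $a_3$ the motion is not Hamiltonizable. For an open and dense set of such lengths, an open set of initial orientations converges to one periodic orbit.

By (12), a flip changes area by a factor of at most $(1+|\kappa|)/(1-|\kappa|)$. By (11), this factor is close to one when $\omega$ is large compared with $\delta$. This may help explain why computed sections look Hamiltonian.

## 5 Conclusion and Future Directions

The resemblance between Jeffery's equations and a Hamiltonian system is exact for spheroids and fails for every sufficiently flat or slender triaxial ellipsoid. A generic such ellipsoid has preferred periodic motions, without inertia or Brownian rotation.

Our threshold on $a_3$ depends on the cross-section and is not explicit. For moderate aspect ratios we have excluded only Chaplygin multipliers, and it would be interesting to know whether Theorem 4 holds for every triaxial shape. We have also not estimated the basins of the sinks, or the Lebesgue measure of the parameter sets in Theorem 6. Such estimates would be needed to assess the effect on a suspension.

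## 6 Appendix

### 6.1 The Divergence of Jeffery's Equations

Write $X=\sum_{i<j}\Omega_{ij}V_{ij}$, where $V_{ij}$ rotates both $u$ and $w$ in the $(i,j)$-plane. These fields preserve Haar measure, and

$$V_{ij}\Omega_{ij}=\frac{s_i-s_j}{s_i+s_j}(u_jw_j-u_iw_i).$$

Using $1/(s_i+s_j)=\mathbb I_i\mathbb I_j/\Delta$ and $(u,w)=0$, we obtain

$$-\tfrac12\Delta\operatorname{div}X=\sigma_1(S\mathbb Iu,w)+\sigma_2(Su,w).$$

The Cayley–Hamilton theorem gives $S^2\mathbb I=\sigma_2S-\sigma_3$. With (2) this yields

$$\dot\ell_2=-2\ell_1(Su,w),\qquad \tfrac12\Delta\dot\ell_1=-(\sigma_2\ell_1-\sigma_3)(Su,w)-k\,(S\mathbb Iu,w).$$

Eliminating the two inner products and using $\sigma_1\dot\ell_1=\dot k+\dot\ell_2$ gives (9).

### 6.2 Proof of Proposition 2(a) and (b)

Fix a compact range of positive $\omega$ and a large $s_0$, and write $R_s(\vartheta,\omega)=(\vartheta+s\omega,\omega)$. On $s_0\le s\le\Lambda-s_0$ we have $r=e^{-s}$ and $\rho=e^{s-\Lambda}$, and (7) becomes

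$$d\Theta/ds=\omega+E_1,\qquad d\omega/ds=E_2.$$

Here $E_1,E_2$ are smooth in $(\Theta,\omega,r,\rho)$ and vanish at $r=\rho=0$.

For $s\le\Lambda/2$ use the variable $R_{-s}(\Theta,\omega)$. Its vector field, and each derivative of that field in the variable and in $\Lambda$, is bounded by a polynomial in $s$ times $e^{-s}$. The field differs from its value at $\rho=0$ by at most a polynomial times $e^{s-\Lambda}$, again with all derivatives.

The passage from $\Sigma$ to $s=s_0$ is a regular perturbation of the one for $\epsilon=0$. By Gronwall's inequality, the map from $\Sigma$ to the value of our variable at $s=\Lambda/2$ is therefore $U_\Lambda=U+O(e^{-\Lambda/3})$, with all derivatives. Here

$$U(\psi,h)=\lim_{s\to\infty}(\Theta-s\omega,\omega)$$

is a diffeomorphism computed at $\epsilon=0$, where $h$ is conserved.

For $s\ge\Lambda/2$ use the variable $R_{\Lambda-s}(\Theta,\omega)=(\Theta+\omega\log p,\omega)$. The same estimates hold with $r$ and $\rho$ interchanged. At $r=0$ they show that this variable converges as $p\to\infty$, and that its limit depends on its value at $p=e^{s_0}$ through a diffeomorphism close to the identity. This proves (a).

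Let $W$ send incoming data to the corresponding point of the section $\{p=e^{s_0}\}$. For large $\Lambda$, the passage from $s=\Lambda/2$ to this section is $W_\Lambda=W+O(e^{-\Lambda/3})$. The passage from $\Sigma$ is thus

$$W_\Lambda R_\Lambda U_\Lambda=\widetilde W_\Lambda R_\Lambda U,\qquad \widetilde W_\Lambda=W_\Lambda R_\Lambda(U_\Lambda U^{-1})R_\Lambda^{-1}.$$

Conjugation by $R_\Lambda$ costs only powers of $\Lambda$, so $\widetilde W_\Lambda=W+O(e^{-\Lambda/4})$ with all derivatives.

Let $\Pi_\epsilon$ be the passage from $p=e^{s_0}$ to $p=-e^{s_0}$. It is a regular perturbation of the passage for (6), and $\mathcal R\Pi_\epsilon$ is an involution. The remaining part of the orbit is the reverse of a passage from $\Sigma$. In the coordinates $x=R_\Lambda U(\psi,h)$ we therefore have $F=LG_\Lambda$, where

$$G_\Lambda=\iota\,\widetilde W_\Lambda^{-1}\mathcal R\Pi_\epsilon\widetilde W_\Lambda,\qquad L=R_\Lambda\,(U\iota U^{-1})\,R_\Lambda^{-1}\iota, \tag{21}$$

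and $\iota$ acts on $\Sigma$ by $\psi\mapsto-\psi$. This proves (b). ∎

### 6.3 Proof of Proposition 2(c)

At $\epsilon=0$, the solution of (3) starting on $\Sigma$ is

$$(u_3,w_3,n_3)=\frac{(-1,t,h)}{\sqrt{1+h^2+t^2}}.$$

Put $t=\sqrt{1+h^2}\sinh y$ and $\chi=2\arg(w_1+iw_2)=\psi+2\arg(\tanh y+ih)$. Then $\dot\chi=-2\Omega_{12}$, that is,

$$\frac{d\chi}{dy}=h(1-\delta\cos\chi)+\delta\tanh y\,\sin\chi.$$

The Riccati substitution

$$\tan\frac\chi2=-\frac2{h(1+\delta)}\left(\frac{f'}f+\frac\delta2\tanh y\right)$$

turns this into the Pöschl–Teller equation

$$f''+\left(\frac{\omega^2}4+\frac\delta2\Big(\frac\delta2+1\Big)\operatorname{sech}^2y\right)f=0. \tag{22}$$

Points of $\Sigma$ with a given $h$ correspond to lines of real solutions, and $\iota$ corresponds to $f(y)\mapsto f(-y)$.

As $y\to+\infty$, each nonzero solution is asymptotic to a multiple of $\cos\frac12(\omega y+\varphi)$. Both $\omega y+\varphi$ and $\Theta$ are angle variables for the same limiting circle flow, and $s-y$ converges. The angular component of $U$ is therefore $\varphi$ plus a function of $h$.

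Normalize the even and odd solutions $f_e,f_o$ to have unit asymptotic amplitude, with phases $c+\alpha$ and $c-\alpha$. The phases $\varphi,\varphi'$ of $k_1f_e\pm k_2f_o$ satisfy

$$\tan\frac{\varphi-c}2\,\tan\frac{\varphi'-c}2=\tan^2\frac\alpha2,$$

or equivalently

$$\cos\left(\frac{\varphi+\varphi'}2-c\right)=\kappa\cos\frac{\varphi-\varphi'}2,\qquad \kappa=\cos\alpha.$$

After the function of $h$ is absorbed into $c$, this relation describes $U\iota U^{-1}$. By (21) we must substitute $\varphi=b-\Lambda\omega$ and $\varphi'=-a-\Lambda\omega$, which gives (10).

Finally, the solution $e^{i\alpha/2}f_e-e^{-i\alpha/2}f_o$ is purely outgoing at $+\infty$. At $-\infty$ its reflected and incident amplitudes have ratio of modulus $|\cos\alpha|$. So $\kappa^2$ is the reflection coefficient of (22).

For the equation $f''+(k^2+l(l+1)\operatorname{sech}^2y)f=0$, the reflection coefficient is $\sin^2\pi l/(\sin^2\pi l+\sinh^2\pi k)$ [13, §25, Problem 4]. Taking $k=\omega/2$ and $l=\delta/2$ gives (11). ∎
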